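\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}

\title{\Large\bf Colouring graphs with no subdivision of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $d$ there exists $\eps>0$ such that if $H$ is a $d$-degenerate graph with $t$ vertices, maximum degree $\Delta$ and treewidth at most $\eps t/\Delta^2$, then every graph containing no subdivision of $H$ is $(t-1)$-choosable. So the bound in Haj\'os' conjecture, which is false for large complete graphs, holds even for list colouring when $H$ is a large bounded-degree graph from a proper minor-closed class. The bound is exact, and none of the three hypotheses can be dropped. We also obtain the exact bound for vertex arboricity, and show that if $H$ is in addition bipartite, then minimum degree $t-1$ forces a subdivision of $H$.
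\end{abstract}

\section{Introduction}\label{intro}

An \emph{$H$-subdivision} is a graph obtained from a graph $H$ by replacing its edges by internally disjoint paths. How many colours are needed to colour the graphs that contain no $H$-subdivision? If $H$ has $t$ vertices, then $K_{t-1}$ shows that the answer is at least $t-1$. Say that $H$ has the \emph{Haj\'os property} if $t-1$ colours always suffice.

Haj\'os conjectured that every complete graph has this property. This is true for $K_4$ \cite{Dirac}. Catlin \cite{Catlin} showed that it is false for $K_t$ with $t\geq 7$, and Erd\H{o}s and Fajtlowicz \cite{EF} showed that almost every graph is a counterexample. The property is known for some special graphs, such as trees, cycles and wheels \cite{Turner}. Hendrey and Wood \cite{HW} determined the extremal function for Petersen minors, and deduced that Petersen-minor-free graphs are 9-colourable and have vertex arboricity at most 5. Minors and subdivisions are equivalent for cubic graphs, so the Petersen graph has the Haj\'os property.

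The weaker assertion that every $H$-minor-free graph is $(t-1)$-colourable is Hadwiger's conjecture when $H=K_t$; see \cite{Seymour}. That conjecture was recently disproved \cite{OpenAI}, although $O(t)$ colours suffice \cite{NS}. The assertion does hold for very unbalanced complete bipartite graphs \cite{Kostochka}, and for large bipartite graphs of bounded degree from a class with strongly sublinear separators \cite{NT}. Its list colouring version fails for complete graphs \cite{BJW}, for balanced complete bipartite graphs \cite{Steiner}, and for many other graphs \cite{FS}.

\subsection{Sparse Subdivisions}

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$. Say that a graph $H$ is \emph{$(d,\eps)$-sparse} if it is $d$-degenerate and
$$\Delta(H)^2\cdot\tw(H)\leq \eps\,|V(H)|,$$
where $\Delta$ denotes maximum degree and $\tw$ denotes treewidth. A graph is \emph{$k$-choosable} if it can be properly coloured from any assignment of lists of at least $k$ colours to its vertices. The main result of this paper is as follows.

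\begin{thm}\label{main}
For every $d$ there exists $\eps>0$ such that, for every $(d,\eps)$-sparse graph $H$ with $t$ vertices, every graph containing no $H$-subdivision is $(t-1)$-choosable.
\end{thm}

The $t$-vertex graphs in a proper minor-closed class have bounded degeneracy \cite{Mader67} and treewidth $O(\sqrt t)$ \cite{AST}. This gives the next result.

\begin{cor}\label{closed}
For every proper minor-closed class $\mathcal F$ there exists $\eps>0$ such that, for every $t$-vertex graph $H\in\mathcal F$ with $\Delta(H)\leq \eps t^{1/4}$, every graph containing no $H$-subdivision is $(t-1)$-choosable.
\end{cor}

A random $t$-vertex planar graph has maximum degree $O(\log t)$ with high probability \cite{MR}. Hence almost every planar graph has the Haj\'os property.

The \emph{vertex arboricity} of a graph is the least number of parts in a partition of its vertex set into sets that induce forests. The proof of Theorem~\ref{main} also gives the following bound, which is again attained by $K_{t-1}$.

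\begin{thm}\label{arb}
For every $d$ there exists $\eps>0$ such that, for every $(d,\eps)$-sparse graph $H$ with $t$ vertices, every graph containing no $H$-subdivision has vertex arboricity at most $\lceil (t-1)/2\rceil$.
\end{thm}

Both theorems apply in particular to $H$-minor-free graphs. For minors, an asymptotically tight bound holds with no assumption on the maximum degree.

\begin{cor}\label{minors}
For every $d$ and $\eta>0$ there exists $\eps>0$ such that, for every $d$-degenerate graph $H$ with $t$ vertices and treewidth at most $\eps t$, every $H$-minor-free graph is $(1+\eta)t$-choosable.
\end{cor}

\subsection{Minimum Degree}

For bipartite graphs, the colouring results have a simple explanation.

\begin{thm}\label{bip}
For every $d$ there exists $\eps>0$ such that, for every bipartite $(d,\eps)$-sparse graph $H$ with $t$ vertices, every graph with minimum degree at least $t-1$ contains an $H$-subdivision.
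\end{thm}

The two closest earlier results concern bipartite graphs $H$ of bounded degree. Haslegrave, Kim and Liu \cite{HKL} showed that average degree $(1+o(1))t$ forces an $H$-subdivision, provided that deleting $o(t)$ vertices breaks $H$ into components with $o(t)$ vertices. Norin and Turcotte \cite{NT}, addressing a question of Seymour, showed that minimum degree $t-1$ forces an $H$-minor, provided that $H$ is a large member of a monotone class with strongly sublinear separators. Theorem~\ref{bip} strengthens the latter result from minors to subdivisions, and relaxes both its separator condition and its degree condition.

Theorem~\ref{bip} is false without the word `bipartite'. A bipartite $K_6$-subdivision has at least 12 vertices, so $K_{t-1,t-1}$ contains no subdivision of $t/6$ disjoint copies of $K_6$. Thus Theorem~\ref{main} cannot be proved by finding a vertex of small degree. The next theorem supplies a reducible set of vertices instead. All the results above are deduced from it.

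\begin{thm}\label{structure}
For every integer $d\geq 2$ there exist $\delta\in(0,\frac1{100})$ and $C>0$ such that for every integer $A\geq1$ there exists $\eps>0$ with the following property. Let $H$ be a $(d,\eps)$-sparse graph with $t$ vertices, and let $G$ be a graph with minimum degree at least $t-1$ that contains no $H$-subdivision. Then $H$ is not bipartite, and there is a non-empty set $U\subseteq V(G)$ such that:
\begin{enumerate}
\item[(a)] $|U|\leq Ct$ and $|N(U)|\leq\delta t$, and
\item[(b)] every induced subgraph of $G[U]$ with independence number at most $A$ is $(1-10\delta)t$-degenerate.
\end{enumerate}
\end{thm}

\subsection{Extremal Examples}

Theorem~\ref{main} restricts the treewidth, the degeneracy and the maximum degree of $H$. Each restriction is needed. In the case of treewidth there is a converse. Let $H^{(k)}$ be the graph with vertex set $V(H)\times\{1,\dots,k\}$, where distinct vertices $(u,i)$ and $(v,j)$ are adjacent if $u$ and $v$ are at distance at most $k$ in $H$.

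\begin{thm}\label{converse}
For a class $\mathcal F$ of graphs with bounded maximum degree, the following are equivalent:
\begin{enumerate}
\item[(a)] the $t$-vertex graphs in $\mathcal F$ have treewidth $o(t)$;
\item[(b)] for each $k$, the graph $H^{(k)}$ has the Haj\'os property for every sufficiently large $H\in\mathcal F$.
\end{enumerate}
\end{thm}

The other two restrictions are justified by the following examples.

\begin{prop}\label{examples}
Each of the following holds for infinitely many $t$.
\begin{enumerate}
\item[(a)] Some $t$-vertex graph with maximum degree and treewidth $O(\log^2t)$ does not have the Haj\'os property.
\item[(b)] For some $42$-degenerate $t$-vertex graph $H$ with treewidth $O(\sqrt t)$, there is a graph that contains no $H$-subdivision and is not $(t-1)$-choosable.
\end{enumerate}
\end{prop}

Our method says nothing about small graphs $H$, so it does not recover the theorem of Hendrey and Wood. Nor does it apply to cubic expanders. We leave open the following question, which covers both.

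\begin{que}
Does every cubic graph have the Haj\'os property?
\end{que}

\subsection{Notation}

Graphs are finite and simple, and $|G|:=|V(G)|$. The \emph{density} of $G$ is $|E(G)|/|G|$, and $\alpha(G)$ is its independence number. For $U\subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbour in $U$. For a vertex $v$, let $N[v]:=N(v)\cup\{v\}$. A vertex is not counted as a non-neighbour of itself. For real $k$, `$k$-connected' means `$\lceil k\rceil$-connected'. The vertices of an $H$-subdivision that correspond to vertices of $H$ are its \emph{branch vertices}.

A graph $M$ is an \emph{$r$-bounded minor} of $G$ if the vertices of $M$ can be represented by disjoint connected subgraphs of $G$, each with at most $r$ vertices, so that adjacent vertices of $M$ are represented by subgraphs joined by an edge. The vertex sets of these subgraphs are the \emph{branch sets}.

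We use Tur\'an's theorem, Chernoff's inequality, and the Caro--Wei inequality $\alpha(G)\geq\sum_v 1/(\deg(v)+1)$; see \cite{AS}.

\section{Outline of Proof}\label{sketch}

Let $G$ and $H$ be as in Theorem~\ref{structure}. Deleting a few edges from $H$ leaves a graph $H_0$ with small components. Let $U$ be a minimal non-empty set of vertices of $G$ with a small neighbourhood. By minimality, no small set separates two vertices of $U$. These objects are defined in Section~\ref{basic}.

Section~\ref{dense} shows that every dense subgraph of $G$ contains a highly connected subgraph with $O(t)$ vertices. It also shows that, in a union of boundedly many such subgraphs of $G[U]$, a few vertices can be set aside so that every $H_0$-subdivision avoiding them extends to an $H$-subdivision. From then on we may embed the components of $H_0$ one at a time.

Sections~\ref{large} and~\ref{small} show that $(1+\theta)t<|U|\leq Ct$, for a constant $\theta>0$. The lower bound is the only place where the exact value of the minimum degree matters. Section~\ref{middle} uses the $\theta t$ spare vertices to complete the proof of Theorem~\ref{structure}. Section~\ref{final} deduces the colouring results. The point there is that large independent sets in $U$ can be coloured using a small fraction of each list, and the rest of $U$ can be coloured greedily. The examples are constructed in Section~\ref{constructions}.

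Assembling a minor from many small dense subgraphs, and rerouting paths inside them, is a strategy of Thomason \cite{Thomason} and of Norin, Postle and Song \cite{NPS}. Norin and Turcotte \cite{NT} adapted it to sparse minors. Two features distinguish the present proof. Branch vertices are found inside the branch sets of a bounded minor, which yields subdivisions. Subgraphs of bounded independence number take the place of the assumption that $H$ is bipartite.

\section{Basic Results}\label{basic}

We use five results from the literature.

\begin{lem}[Mader \cite{Mader72}]\label{mader}
Every graph with density $D$ has a $(D/2)$-connected subgraph.
\end{lem}

\begin{lem}[Thomas and Wollan \cite{TW}]\label{linked}
For all distinct vertices $a_1,\dots,a_k,a'_1,\dots,a'_k$ of a $10k$-connected graph, there are disjoint paths $P_1,\dots,P_k$ such that $P_i$ has ends $a_i$ and $a_i'$.
\end{lem}

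The next lemma is the density increment theorem of \cite{NPS}, with their parameters set to $k=\ell^2$ and $\eps=1/(12\ell^2)$.

\begin{lem}[Norin, Postle and Song \cite{NPS}]\label{increment}
Let $\ell\geq2$ be an integer. Every graph with density $D\geq12\ell^2$ has a subgraph with at most $3\ell^6D$ vertices and at least $D^2/(288\ell^4)$ edges, or has an $\ell^2$-bounded minor with density at least $\ell D/10$.
\end{lem}

\begin{lem}[Lee \cite{Lee}]\label{lee}
For every $k$ and $\gamma>0$ there exists $\sigma>0$ such that every graph with $n$ vertices and at least $\gamma n^2$ edges contains every $k$-degenerate bipartite graph with at most $\sigma n$ vertices as a subgraph.
\end{lem}

\begin{lem}[Bollob\'as, Kostochka and Nakprasit \cite{BKN}]\label{packing}
Let $d,\Delta_1,\Delta_2\geq1$ and $n>\max\{40\Delta_1\ln\Delta_2,\,40d\Delta_2\}$. Every $d$-degenerate $n$-vertex graph with maximum degree at most $\Delta_1$ is isomorphic to a subgraph of every $n$-vertex graph whose complement has maximum degree at most $\Delta_2$.
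\end{lem}

From here to the end of Section~\ref{middle}, fix integers $d\geq2$ and $A\geq1$, and define
\begin{gather*}
\theta:=\frac1{100d},\qquad \beta:=\frac{\theta}{12d},\qquad \delta:=\frac1{(20d)^4},\qquad \ell:=\frac{1600d}{\theta},\qquad c:=\frac{\theta}{7000\ell^{10}},\\
p_0:=\Big\lceil\frac{4d}{c}\Big\rceil,\qquad C:=\frac{p_0}{c}+200d^2,\qquad \rho:=\min\Big\{\frac{c^2}8,\frac{\theta\delta}4\Big\}.
\end{gather*}
These constants, and those hidden in $O(\cdot)$ notation, depend only on $d$. Let $\eps>0$ be sufficiently small in terms of $d$ and $A$. Let $H$ and $G$ be graphs such that:
\begin{enumerate}
\item[(i)] $H$ is $(d,\eps)$-sparse, with $t$ vertices and maximum degree $\Delta$,
\item[(ii)] $G$ has minimum degree at least $t-1$,
\item[(iii)] $G$ contains no $H$-subdivision.
\end{enumerate}
Since $|G|\geq t$, the graph $H$ has an edge. Thus $1\leq\Delta^2\leq\eps t$, and in particular $t$ is large. Note that $H$ has at most $dt$ edges and is $(d+1)$-colourable.

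By a standard separator lemma (Lemma~\ref{separator} in the appendix), there is a set of at most $2\tw(H)/\sqrt\eps$ vertices of $H$ whose deletion leaves components with at most $\sqrt\eps\,t$ vertices. Let $E_0$ be the set of edges incident to this set, and let $H_0:=H-E_0$. By (i),
\begin{equation}\label{cut}
|E_0|\leq 2\sqrt\eps\,t/\Delta,\quad\text{and each component of $H_0$ has at most $\sqrt\eps\,t$ vertices.}
\end{equation}

Let $b:=\delta t/\Delta$. Let $U$ be a minimal non-empty subset of $V(G)$ with $|N(U)|\leq b$. Such a set exists since $N(V(G))=\emptyset$. Let $Y:=N(U)$. By (ii),
\begin{equation}\label{degree}
\text{$G[U]$ has minimum degree at least $t-1-b\geq(1-2\delta)t$.}
\end{equation}

\begin{lem}\label{connect}
If $S\subseteq V(G)$ and $|S|\leq b/2$, then $U\setminus S$ lies in one component of $G-S$.
\end{lem}
\begin{proof}
Suppose that two components of $G-S$ meet $U$. One of them, with vertex set $K$, contains at most $b/2$ vertices of $Y$. Then $U\cap K$ is a non-empty proper subset of $U$, and $N(U\cap K)\subseteq (Y\cap K)\cup S$. This contradicts the choice of $U$.
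\end{proof}

The following lemma is used to embed the components of $H_0$.

\begin{lem}\label{embed}
Let $Z\subseteq V(G)$ with $|Z|\leq Ct$.
\begin{enumerate}
\item[(a)] Let $P$ and $Q$ be disjoint subsets of $Z$ joined by at least $\rho t^2/2$ edges. Let $F$ be a connected $d$-degenerate bipartite graph with at most $(d+1)\sqrt\eps\,t$ vertices. Then $G$ contains a copy of $F$ with a prescribed colour class in $P$ and the other in $Q$.
\item[(b)] Let $B\subseteq Z$ be such that at least $\rho t^2$ edges of $G[Z]$ have an end in $B$. Let $F$ be a component of $H_0$. Then $G[Z]$ contains an $F$-subdivision with at most $(d+1)|F|$ vertices, at most $\frac{d}{d+1}|F|$ of which are outside $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Take two disjoint copies of $F$, and add an edge between the two copies of one vertex. The resulting graph is connected, bipartite and $(d+1)$-degenerate. Pad the bipartite graph between $P$ and $Q$ with isolated vertices until it has $\lceil Ct\rceil$ vertices. By Lemma~\ref{lee}, it contains the graph just constructed. The two copies of $F$ are placed in opposite ways, so one of them is as required.

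(b) Put each vertex of $B$ in $P$ independently with probability $\frac12$, and let $Q:=Z\setminus P$. Each edge of $G[Z]$ with an end in $B$ joins $P$ to $Q$ with probability $\frac12$. So for some choice there are at least $\rho t^2/2$ edges between $P$ and $Q$. Let $I$ be an independent set of $F$ with $|I|\geq|F|/(d+1)$. Subdivide once each edge of $F$ with no end in $I$. The resulting graph is connected, $d$-degenerate and bipartite, has at most $(d+1)|F|$ vertices, and has $V(F)\setminus I$ as a colour class. Apply (a), placing this class in $Q$.
\end{proof}

\section{Dense Subgraphs}\label{dense}

A \emph{piece} is a $ct$-connected induced subgraph of $G$ with at most $t/c$ vertices.

\begin{lem}\label{piece}
Every induced subgraph of $G$ with minimum degree at least $\theta t/2$ contains a piece.
\end{lem}
\begin{proof}
Delete edges until the density $D$ satisfies $\theta t/4\leq D\leq t$, and apply Lemma~\ref{increment}. Its first outcome is a subgraph with at most $3\ell^6t$ vertices and density at least $D/(864\ell^{10})$. By Lemma~\ref{mader}, some subset of its vertices induces a piece.

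Suppose that the second outcome holds. By Lemma~\ref{mader}, $G$ has a $20dt$-connected $\ell^2$-bounded minor $M$. Call the vertices of $M$ \emph{nodes}. For each $x\in V(H)$ in turn, we choose a node $m_x$, a vertex $v_x$ in the branch set of $m_x$, and for each $y\in N_H(x)$ a node $m_{x,y}$ whose branch set contains a neighbour of $v_x$. All the chosen nodes are to be distinct. At most $t+2dt\leq3dt$ nodes are chosen in total. So when $x$ is considered, any unused node $m_x$ has at least $17dt$ unused neighbours in $M$. Some vertex $v_x$ in its branch set has neighbours in the branch sets of at least $17dt/\ell^2\geq\Delta$ of them. Thus the choices can be made.

The graph $M-\{m_x:x\in V(H)\}$ is $10dt$-connected. By Lemma~\ref{linked}, it contains disjoint paths joining $m_{x,y}$ to $m_{y,x}$, one for each edge $xy$ of $H$. The branch sets along the path for $xy$ together induce a connected subgraph of $G$ that contains a neighbour of $v_x$ and a neighbour of $v_y$. Hence $G$ contains an $H$-subdivision with branch vertices $v_x$, contradicting (iii).
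\end{proof}

Let $c':=1/(2p_0)$, and note that $c'\leq c$. A set $Z\subseteq U$ is a \emph{cluster} if $|Z|\leq Ct$ and $Z$ has a partition into at most $p_0$ parts, each inducing a $c't$-connected graph. The next lemma is the main result of this section.

\begin{lem}\label{reserve}
Every cluster $Z$ has a subset $W$ with $|W|\leq\delta t$ such that $G[Z\setminus W]$ contains no $H_0$-subdivision.
\end{lem}
\begin{proof}
Let $Z_1,\dots,Z_p$ be the parts of $Z$, and let $\lambda:=2C/c'$. Call a path \emph{short} if it lies in one of the graphs $G[Z_i]$ and has at most $\lambda$ internal vertices. By Menger's theorem, any two vertices of $Z_i$ are joined by at least $c't$ internally disjoint paths in $G[Z_i]$. Since $|Z|\leq Ct$, at least $c't/2$ of these paths are short.

We first join the parts together. Choose $2|E_0|$ vertices in each of $Z_2,\dots,Z_p$. By \eqref{cut}, the total number chosen is at most $\min\{b/2,|Z_1|\}$. By Lemma~\ref{connect} and Menger's theorem, there are disjoint paths in $G$ from the chosen vertices to $Z_1$, one starting at each chosen vertex. Call these paths \emph{links}. There are $O(\sqrt\eps\,t)$ of them.

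For $j=1,\dots,p$ in turn, modify the links as follows. On each link that meets $Z_j$, mark the first and last vertex in $Z_j$. If these are distinct, replace the subpath between them by a short path in $G[Z_j]$. Choose the replacement paths one at a time, with interiors avoiding all marked vertices and all earlier replacements. This is possible since only $O(\sqrt\eps\,t)$ vertices must be avoided. The links remain disjoint, keep their ends, and gain no vertices outside $Z_j$. At the end, each link has at most $\lambda+2$ vertices in each part. So the set $W_1$ of vertices of $Z$ on links has size $O(\sqrt\eps\,t)$.

Let $q:=\delta/(4C)$, and put each vertex of $Z$ in $W_2$ independently with probability $q$. By Chernoff's inequality and the union bound, there is an outcome in which $|W_2|\leq\delta t/2$ and
\begin{quote}
$(*)$\quad any two vertices in the same part are joined by at least $q^\lambda c't/4$ internally disjoint short paths with all internal vertices in $W_2$.
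\end{quote}
Let $W:=W_1\cup W_2$. Then $|W|\leq\delta t$.

Suppose that $G[Z\setminus W]$ contains an $H_0$-subdivision, with branch vertices $v_x$ for $x\in V(H)$. It is disjoint from the links. Consider the edges $xy\in E_0$ one at a time. If $v_x\in Z_1$, let $u_x:=v_x$. Otherwise take an unused link starting in the part that contains $v_x$, join $v_x$ to the start of this link by a short path, and let $u_x\in Z_1$ be the other end of the link. Define $u_y$ in the same way, and join $u_x$ to $u_y$ by a short path. Each short path is taken from $(*)$, with interior avoiding $W_1$ and all short paths taken earlier. Again only $O(\sqrt\eps\,t)$ vertices must be avoided. The resulting paths from $v_x$ to $v_y$ extend the $H_0$-subdivision to an $H$-subdivision, contradicting (iii).
\end{proof}

We apply Lemma~\ref{reserve} by constructing an $H_0$-subdivision in $G[Z\setminus W]$, one component at a time. During such a construction, a vertex of $Z$ is \emph{available} if it is not in $W$ and is not in the part of the subdivision built so far.

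\section{An Upper Bound on \texorpdfstring{$|U|$}{|U|}}\label{large}

\begin{lem}\label{upper}
$U$ is a cluster. In particular, $|U|\leq Ct$.
\end{lem}
\begin{proof}
Starting with $Z:=\emptyset$, repeat the following step while $Z\neq U$. If some vertex of $U\setminus Z$ has at least $(1-\theta)t$ neighbours in $Z$, then add it to $Z$ and call it a \emph{single}. Otherwise $G[U\setminus Z]$ has minimum degree at least $(\theta-2\delta)t\geq\theta t/2$ by \eqref{degree}, and so contains a piece by Lemma~\ref{piece}. In that case add the vertices of this piece to $Z$. Stop early if $p_0$ pieces or $200d^2t$ singles have been added.

Throughout this process $Z$ is a cluster. Indeed, $|Z|\leq Ct$ by the definition of $C$. Each piece starts a new part. Each single has at least $t/(2p_0)=c't$ neighbours in some part, and adding it to that part preserves $c't$-connectivity.

It therefore suffices to show that the process does not stop early. Suppose it does, and let $W\subseteq Z$ be given by Lemma~\ref{reserve}. Below we define a set $B\subseteq Z$, and embed the components of $H_0$ one at a time, by applying Lemma~\ref{embed}(b) to the available vertices and the available part of $B$. At every stage, at most $(d+1)t+\delta t\leq2dt$ vertices of $Z$ are unavailable, and at most $(\frac d{d+1}+\delta)t$ of these are outside $B$. To contradict Lemma~\ref{reserve}, it suffices to show that at every stage at least $\rho t^2$ edges have both ends available and an end in $B$.

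\medskip\noindent\textbf{Case 1.} \emph{$p_0$ pieces were added:}\medskip

Let $B:=Z$. Some piece has at most $2dt/p_0\leq ct/2$ unavailable vertices. Its available vertices induce a graph with minimum degree at least $ct/2$, which has at least $c^2t^2/8\geq\rho t^2$ edges.

\medskip\noindent\textbf{Case 2.} \emph{$200d^2t$ singles were added:}\medskip

For each single $v$, choose $\lceil(1-\theta)t\rceil$ edges from $v$ to vertices added before $v$, and direct them away from $v$. No edge is directed twice. Let $B$ be the set of singles with in-degree at most $2t$. Each single has out-degree at most $t$, so at least half of the singles are in $B$. Hence at every stage at least $100d^2t-2dt\geq50d^2t$ vertices of $B$ are available. Each of them has at least
$$(1-\theta)t-\Big(\frac d{d+1}+\delta\Big)t\geq\frac t{2d}$$
out-neighbours that are available or in $B$. At most $2dt\cdot2t$ directed edges enter unavailable vertices of $B$. So at least $25dt^2-4dt^2\geq\rho t^2$ directed edges go from an available vertex of $B$ to an available vertex.
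\end{proof}

\section{A Lower Bound on \texorpdfstring{$|U|$}{|U|}}\label{small}

In this section we show that if $|U|\leq(1+\theta)t$, then $H$ is a subgraph of $G$. The difficult case is $|U|<t$, when vertices of $Y$ must be used. The last paragraph of the next proof is the switching argument of Sauer and Spencer \cite{SS}.

\begin{clm}\label{atleastt}
$|U|\geq t$.
\end{clm}
\begin{proof}
Suppose that $m:=t-|U|\geq1$. For $v\in U$, let $j_v$ be the number of non-neighbours of $v$ in $U$. By (ii),
\begin{equation}\label{outside}
m+j_v\leq|N(v)\cap Y|\leq b.
\end{equation}
At least $t/2$ vertices of $H$ have degree at most $4d$. For each such vertex, at most $5d\Delta$ vertices are within distance 2 of it. Since $5d\Delta m\leq5d\delta t<t/2$, there are vertices $x_1,\dots,x_m$ of $H$, each of degree at most $4d$, whose closed neighbourhoods are pairwise disjoint.

We define an injective map $\phi$ on $N_H[x_1],\dots,N_H[x_m]$ in turn, with $\phi(x_i)\in Y$ and $\phi(N_H(x_i))\subseteq U$, so that each edge of $H$ with both ends in the domain is mapped to an edge of $G$. Consider step $i$. At most $4d\Delta$ vertices already in the domain have a neighbour in $N_H(x_i)$. None of them is one of $x_1,\dots,x_{i-1}$, so their images are in $U$. Let $U'$ be the set of unused vertices of $U$ adjacent to all these images. By \eqref{outside},
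$$|U'|\geq(t-b)-4db-4d\Delta b\geq t-9d\delta t\geq t/2.$$
Let $Y'$ be the set of unused vertices of $Y$. Fewer than $m$ vertices of $Y$ are used, so each $v\in U'$ has at least $j_v+1$ neighbours in $Y'$. Hence
$$\sum_{y\in Y'}\ \sum_{v\in N(y)\cap U'}\frac1{j_v+1}\geq|U'|\geq\frac t2.$$
Since $|Y'|\leq\delta t$, for some $y\in Y'$ the inner sum is at least $1/(2\delta)\geq4d$. By the Caro--Wei inequality applied to the complement of $G[N(y)\cap U']$, there is a clique of size $4d$ in $N(y)\cap U'$. Map $x_i$ to $y$, and map $N_H(x_i)$ injectively into this clique. This completes step $i$.

Call the vertices of $H$ outside $N_H[x_1]\cup\dots\cup N_H[x_m]$ \emph{free}. The number of free vertices equals the number of unused vertices of $U$. Extend $\phi$ by a bijection between these two sets, chosen to minimise the number of edges of $H$ that are mapped to non-edges of $G$. By (iii) there is such an edge, and one of its ends $u$ is free. All neighbours of free vertices are mapped into $U$. We seek a free vertex $u'\notin N_H[u]$ such that $\phi(u')$ is adjacent to every vertex of $\phi(N_H(u))$, and $\phi(u)$ is adjacent to every vertex of $\phi(N_H(u'))$. By \eqref{outside}, these conditions exclude at most
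$$5db+(\Delta+1)+\Delta b+\Delta b<t$$
vertices, so $u'$ exists. After exchanging $\phi(u)$ and $\phi(u')$, every edge incident to $u$ or $u'$ is mapped to an edge, and the images of the other edges are unchanged. This contradicts the choice of $\phi$.
\end{proof}

\begin{lem}\label{lower}
$|U|>(1+\theta)t$.
\end{lem}
\begin{proof}
Suppose not. By Claim~\ref{atleastt}, $U$ has a subset $U'$ of size $t$. By \eqref{degree}, the complement of $G[U']$ has maximum degree at most $\theta t+b\leq2\theta t$. Now $40d\cdot2\theta t<t$, and $40\Delta\ln t<t$ since $\Delta\leq\sqrt t$. By Lemma~\ref{packing}, $H$ is a subgraph of $G[U']$, contradicting (iii).
\end{proof}

\section{Using the Spare Vertices}\label{middle}

By Lemmas~\ref{reserve} and~\ref{upper}, there is a set $W\subseteq U$ with $|W|\leq\delta t$ such that
\begin{equation}\label{noH0}
\text{$G[U\setminus W]$ contains no $H_0$-subdivision.}
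\end{equation}
In this section, `available' refers to the cluster $U$ and this set $W$.

\begin{lem}\label{alpha}
Every induced subgraph of $G[U]$ with independence number at most $A$ is $(1-10\delta)t$-degenerate.
\end{lem}
\begin{proof}
Suppose not. Then there is a set $Q\subseteq U$ such that $G[Q]$ has independence number at most $A$ and minimum degree greater than $(1-10\delta)t$.

\medskip\noindent\textbf{Case 1.} \emph{$|Q|\geq(1+2\delta)t$:}\medskip

Embed the components of $H_0$ one at a time as subgraphs of $G[Q\setminus W]$. At least $\delta t\geq(2d)^A\sqrt\eps\,t$ vertices of $Q$ are always available. So each step is possible by \eqref{cut} and a standard Ramsey bound (Lemma~\ref{ramsey} in the appendix). This contradicts \eqref{noH0}.

\medskip\noindent\textbf{Case 2.} \emph{$|Q|<(1+2\delta)t$:}\medskip

Each vertex of $Q$ has fewer than $12\delta t$ non-neighbours in $Q$. Let $B:=U\setminus Q$. By Lemma~\ref{lower}, $|B|\geq(\theta-2\delta)t$. Choose a collection of components of $H_0$ whose total number of vertices $h$ satisfies $\beta t\leq h\leq2\beta t$.

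Embed these components one at a time using Lemma~\ref{embed}(b). At every stage, at most $(d+1)h+\delta t\leq(\theta/4+\delta)t$ vertices of $U$ are unavailable. So at least $\theta t/2$ vertices of $B$ are available, and by \eqref{degree} each has at least $t/2$ available neighbours. This gives at least $\theta t^2/8\geq\rho t^2$ edges with both ends available and an end in $B$, as the lemma requires. These components use at most $\frac d{d+1}h$ vertices of $Q$.

Order the other $t-h$ vertices of $H_0$ so that each has at most $d$ earlier neighbours, and map them one at a time to available vertices of $Q$. At every stage the number of available vertices in $Q$ is at least
$$(1-10\delta)t-\delta t-\frac{d}{d+1}h-(t-h)\geq\frac{\beta t}{d+1}-11\delta t>12d\delta t.$$
So some available vertex of $Q$ is adjacent to the images of all earlier neighbours of the current vertex. We obtain an $H_0$-subdivision, contradicting \eqref{noH0}.
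\end{proof}

\begin{lem}\label{notbip}
$H$ is not bipartite.
\end{lem}
\begin{proof}
Suppose that $H$ is bipartite. Embed components of $H_0$ one at a time as subgraphs of $G[U\setminus W]$, for as long as possible. By \eqref{noH0}, some component is left over. Let $T$ be the set of used vertices, so $|T|<t$. Let $R$ be the set of available vertices. By Lemma~\ref{lower}, $|R|\geq\theta t/2$. Every graph has a bipartite subgraph containing at least half of its edges, so by Lemma~\ref{embed}(a), $G[R]$ has fewer than $\rho t^2$ edges. By \eqref{degree}, the number of edges between $R$ and $T$ is at least
$$(1-3\delta)t|R|-2\rho t^2\geq(1-4\delta)t|R|.$$
Hence $|T|\geq(1-4\delta)t$, and at most $4\delta t|R|$ pairs in $R\times T$ are non-adjacent.

Remove from the embedding some components that together occupy a set $T'\subseteq T$ with $\beta t\leq|T'|\leq2\beta t$. The components that are not now embedded have at most $|T'|+4\delta t\leq3\beta t$ vertices in total. Embed them one at a time using Lemma~\ref{embed}(a), placing a smallest colour class in $T'$ and the other class in $R$. At every stage, at least $|T'|/2-2\delta t\geq\beta t/3$ vertices of $T'$ are available, as are at least half of the vertices of $R$. The number of edges between these two sets of available vertices is at least
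$$\frac{\beta t|R|}6-4\delta t|R|\geq\frac{\beta\theta t^2}{24}\geq\rho t^2.$$
So every step is possible, contradicting \eqref{noH0}.
\end{proof}

Since $|N(U)|\leq b\leq\delta t$, Lemmas~\ref{upper}, \ref{alpha} and~\ref{notbip} prove Theorem~\ref{structure}, and hence Theorem~\ref{bip}.

\section{Final Step}\label{final}

The random assignment of colours to independent sets in the next proof is due to Alon \cite{Alon}.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{arb}]
We may assume that $d$ is an integer and $d\geq2$. Let $\delta$ and $C$ be given by Theorem~\ref{structure}. Choose an integer $A$ with $C\exp(-\delta A/(3C))\leq\delta/2$, and let $\eps$ be sufficiently small. Let $H$ be $(d,\eps)$-sparse with $t$ vertices. Both theorems are trivial if $H$ has no edges, so assume that $t\geq1/\eps$.

Fix $r\in\{1,2\}$, and let $k:=\lceil(t-1)/r\rceil$. Call a colouring \emph{good} if each colour class induces an $(r-1)$-degenerate graph. So the classes are independent sets if $r=1$, and induce forests if $r=2$. We show that every graph with no $H$-subdivision has a good colouring from any lists of size $k$. Suppose that $G$, with lists $L(v)$, is a counterexample with the fewest vertices.

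If fewer than $rs$ neighbours of an uncoloured vertex $v$ have colours from a given set of $s$ colours, then one of these colours appears on at most $r-1$ neighbours of $v$. Giving this colour to $v$ keeps the colouring good. Call this the \emph{greedy rule}. It implies that $G$ has minimum degree at least $rk\geq t-1$. Let $U$ be given by Theorem~\ref{structure}.

Take a good colouring of $G-U$. For $v\in U$, let $L'(v)$ be obtained from $L(v)$ by deleting all colours used on $N(U)$. Then $|L'(v)|\geq k-\delta t\geq t/3$. It suffices to find a good colouring of $G[U]$ from the lists $L'(v)$.

Let $I_1,\dots,I_q$ be a maximal collection of disjoint independent sets of size $A$ in $G[U]$. Then $q\leq Ct/A$. The remaining vertices of $U$ induce a graph with independence number less than $A$, which is $(1-10\delta)t$-degenerate by Theorem~\ref{structure}(b).

Independently for each colour, \emph{reserve} it with probability $\delta$, and in that case assign it to one of $I_1,\dots,I_q$ uniformly at random. (If $q=0$, reserve nothing.) A vertex $v\in I_j$ is \emph{unhappy} if no colour in $L'(v)$ is assigned to $I_j$. This has probability at most $(1-\delta/q)^{t/3}\leq\exp(-\delta A/(3C))$. So with probability at least $\frac12$ there are at most $\delta t$ unhappy vertices. By Chernoff's inequality, the probability that some list $L'(v)$ contains more than $2\delta t$ reserved colours is at most $Ct\exp(-\delta t/3)<\frac12$. Fix an outcome with at most $\delta t$ unhappy vertices and at most $2\delta t$ reserved colours in each list.

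Give each vertex of $I_j$ that is not unhappy a colour from its list that is assigned to $I_j$. This partial colouring is proper. The uncoloured vertices induce a $(1-9\delta)t$-degenerate graph, and each of them has at least $k-3\delta t$ unreserved colours in its list. Since
$$r(k-3\delta t)\geq t-1-6\delta t>(1-9\delta)t,$$
the greedy rule colours these vertices with unreserved colours, in a suitable order. So $G$ has a good colouring, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minors}]
We may assume that $H$ has an edge. Let $\mu:=\eps^{1/4}$. By Lemma~\ref{separator}, there is a set $X$ of at most $2\mu^2t$ vertices such that each component of $H-X$ has at most $\mu^2t$ vertices. Group these components into sets $V_1,\dots,V_q$ of at most $2\mu t$ vertices each, with $q\leq2/\mu$. Replace each $x\in X$ by a path $x_1\dots x_q$, where $x_i$ inherits the edges from $x$ to $V_i$. Each edge $xy$ of $H[X]$ becomes the edge $x_1y_1$. This adds at most $4\mu t$ vertices and a set $E_1$ of at most $4\mu t$ edges. Deleting $E_1$ leaves components with at most $4\mu t$ vertices and at most $4d\mu t$ edges.

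Let $D$ be an integer that is large in terms of $d$ and $\eta$. Replace each vertex of degree $g>D$ by a path on $\lceil g/D\rceil$ vertices, each inheriting at most $D$ of its edges. Call the resulting graph $H'$. It contains $H$ as a minor, and has maximum degree at most $D+2$. For small $\eps$, it has at most $(1+\eta)t$ vertices. Each component of $H'-E_1$ has $O(d\mu t)$ vertices, so $\tw(H')=O(d\mu t)$. Thus for small $\eps$, Theorem~\ref{main} applies to $H'$ with degeneracy $D+2$. An $H$-minor-free graph contains no $H'$-subdivision, and the result follows.
\end{proof}

\section{Constructions}\label{constructions}

The first proof uses clique blow-ups of triangle-free graphs, as in Catlin's examples \cite{Catlin}.

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\Delta\geq2$ bound the degrees in $\mathcal F$. Given a tree-decomposition of $H\in\mathcal F$, replace each bag by the set of all $(v,i)$ with $v$ at distance at most $k$ from the bag. This shows that $\tw(H^{(k)})\leq k\Delta^{k+1}(\tw(H)+1)$. Also $H^{(k)}$ has maximum degree at most $k\Delta^{k+1}$. So (a) implies (b) by Theorem~\ref{main}.

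Now suppose that (a) fails. Then for some $\gamma>0$ there are arbitrarily large graphs $H\in\mathcal F$ with $\tw(H)\geq\gamma t$, where $t:=|H|$. Fix a triangle-free graph $F$ with $n$ vertices and independence number $a\leq\gamma n/10$ (see \cite{AS}), and let $k:=\lceil10n/\gamma\rceil$. Let $H$ be one of these graphs with $t$ large. Form $G$ by replacing each vertex of $F$ by a clique of size $r:=\lceil akt/n\rceil$, and each edge of $F$ by a complete bipartite graph. Then $\chi(G)\geq nr/a\geq kt=|H^{(k)}|$. Moreover $|G|\leq2nkt$ and $r\leq\gamma kt/8$. Suppose that $G$ contains an $H^{(k)}$-subdivision.

For each $v\in V(H)$, choose $i\in\{1,\dots,k\}$ independently and uniformly at random. Let $\phi(v)$ be the vertex of $F$ whose clique contains the branch vertex for $(v,i)$. A pair $\{u,v\}$ at distance at most $k$ in $H$ is \emph{bad} if $\phi(u)$ and $\phi(v)$ are distinct and non-adjacent. At most $|G|$ edges of $H^{(k)}$ are subdivided, so the expected number of bad pairs is at most $|G|/k^2\leq2nt/k$. For $s\in V(F)$, the expected size of $\phi^{-1}(s)$ is at most $r/k\leq\gamma t/8$. By the inequalities of Markov and Chernoff, there is an outcome with at most $4nt/k$ bad pairs and with $|\phi^{-1}(s)|\leq\gamma t/6$ for all $s$.

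Delete one vertex of each bad pair from $H$, to obtain $H'$. For each $s\in V(F)$, choose $k_s\in\{1,\dots,k\}$ so that at most $t/k$ vertices are at distance exactly $k_s$ in $H'$ from $\phi^{-1}(s)\cap V(H')$. Delete all these vertices as well. In total at most $5nt/k\leq\gamma t/2$ vertices are deleted. Let $u$ and $v$ lie in the same component of what remains, and let $s:=\phi(u)$. Then $v$ is at distance less than $k_s$ in $H'$ from some vertex of $\phi^{-1}(s)$. Since $H'$ contains no bad pair, $\phi(v)$ is equal or adjacent to $\phi(u)$. Thus each component is mapped to a clique of $F$, and so has at most $\gamma t/3$ vertices. Hence $\tw(H)<\gamma t$, a contradiction. So $H^{(k)}$ does not have the Haj\'os property, and (b) fails.
\end{proof}

Part (a) of the next proof follows Erd\H{o}s and Fajtlowicz \cite{EF}. Part (b) attaches one gadget for each colouring of a clique, as in \cite{BJW,Steiner}.

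\begin{proof}[Proof of Proposition~\ref{examples}]
(a) Let $j$ be a large power of 2, let $t:=2^j$, and let $k:=32j^2$. Let $H$ consist of $t/k$ disjoint copies of $K_k$. By the probabilistic lower bound on Ramsey numbers \cite{AS}, some graph $G$ with $3jt$ vertices has no clique or independent set of size $3j$. So $\chi(G)\geq t$. By Tur\'an's theorem, any $k$ vertices of $G$ span at least $\frac k2(\frac k{3j}-1)>3jk$ non-edges. An $H$-subdivision in $G$ would therefore subdivide more than $3jt=|G|$ edges, which is impossible.

(b) Let $n$ be large. Let $H$ be the $n\times n$ grid together with 40 \emph{hubs}, each adjacent to all other vertices. Then $t=n^2+40$, and $H$ is 42-degenerate with treewidth at most $n+40$. Let $m:=\lceil30\ln t\rceil$, and let $Y$ be a clique of size $2m$. Choose $m$-element sets $S_1,\dots,S_{t-m}\subseteq Y$ such that any two share at most $3m/4$ elements, and each element of $Y$ is in at most $2t/3$ of them. By Chernoff's inequality, such sets are obtained with high probability by splitting $Y$ into $m$ pairs and letting each $S_i$ take a random element of each pair.

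Give each vertex of $Y$ the list $\{1,\dots,t-1\}$. For each proper colouring $\psi$ of $Y$ from these lists, add a new clique $\{v_1,\dots,v_{t-m}\}$, called a \emph{block}. Join $v_i$ to $S_i$, and give $v_i$ the list $\psi(S_i)\cup\{t,\dots,2t-m-2\}$, which has size $t-1$. The resulting graph $G$ cannot be coloured from these lists: if $Y$ receives $\psi$, then only $t-m-1$ colours remain for the corresponding block.

Suppose that $G$ contains an $H$-subdivision. Deleting $Y$ destroys at most $2m$ branch vertices or subdivided edges. So at least $n-2m$ rows and at least one column of the grid survive, and some block $B$ contains at least $0.9t$ branch vertices. Suppose that a hub lies outside $B$. Each of its paths to a branch vertex in $B$ is a single edge, or has an internal vertex in $Y$, or has an internal vertex in $B$. Hence $0.9t\leq2t/3+2m+0.1t$, which is false. So all the hubs lie in $B$.

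Vertices of $B$ have degree exactly $t-1$ in $G$, so the subdivision uses every edge incident to a hub. Thus every vertex adjacent to three hubs is a branch vertex. This includes all $t-m$ vertices of $B$, so the set $S$ of vertices of $Y$ adjacent to at least three hubs has size at most $m$. There are at most $4m$ edges between the hubs and $Y\setminus S$, and so some two hubs are together incident to at most $m/5$ of them. These two hubs have at least $2m-m/5-|S|\geq4m/5$ common neighbours in $S$. This contradicts the choice of the sets $S_i$.
\end{proof}

\appendix
\section{Appendix}

For completeness, we include proofs of two standard facts.

\begin{lem}\label{separator}
Let $f\geq1$, and let $H$ be a graph with $t$ vertices and treewidth at most $w$. Then there is a set $X$ of at most $(w+1)t/f$ vertices such that each component of $H-X$ has at most $f$ vertices.
\end{lem}
\begin{proof}
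Use induction on $t$. If $t\leq f$, take $X:=\emptyset$. Otherwise, root a tree-decomposition of $H$ of width at most $w$. Choose a node furthest from the root such that the union $T$ of the bags in its subtree has more than $f$ vertices. Let $S$ be the bag of this node. Each component of $H-S$ that meets $T$ is covered by the bags in the subtree of one child, and so has at most $f$ vertices. Let $X$ be the union of $S$ and the set given by induction for $H-T$. Then $|X|\leq(w+1)+(w+1)(t-f)/f=(w+1)t/f$.
\end{proof}

\begin{lem}\label{ramsey}
Let $d,A\geq1$ be integers, and let $F$ be a $d$-degenerate graph. Every graph $J$ with $\alpha(J)\leq A$ and $|J|\geq(2d)^A|F|$ contains $F$ as a subgraph.
\end{lem}
\begin{proof}
Use induction on $A$. If $A=1$, then $J$ is complete. Let $A\geq2$ and $s:=(2d)^{A-1}|F|$. The non-neighbours of any vertex induce a graph with independence number at most $A-1$. So by induction we may assume that each vertex has fewer than $s$ non-neighbours. Embed the vertices of $F$ in an order in which each has at most $d$ earlier neighbours. At each step, fewer than $ds+|F|\leq|J|$ vertices of $J$ are already used or are non-adjacent to the image of an earlier neighbour. Hence the embedding can be completed.
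\end{proof}

\end{document}
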